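\documentclass[10pt]{amsart}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\widetilde{\mathcal{H}}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\inter}[1]{\overset{#1}{\hookrightarrow}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

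\begin{document}

\title{A short proof of the Patie--Vaidyanathan hypocoercivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patie and Vaidyanathan proved that a contraction semigroup intertwined with a normal semigroup inherits its spectral gap as a hypocoercive rate, provided the induced spectral measures obey a weighted bound. We derive their theorem from the spectral theorem in a few lines. The idea is to identify the equilibrium projection first, using only contractivity. No non-self-adjoint functional calculus is then needed, and the assumption that the intertwining is proper reduces to density of its range. We also give short proofs of their criterion for two-sided intertwinings and of their theorem on degenerate Ornstein--Uhlenbeck semigroups, the latter for all diagonalizable drifts and with the square root of the original constant.
\end{abstract}
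\maketitle

\section{Introduction}

Let $P=(P_t)_{t\geq0}$ be a contraction semigroup on a Hilbert space $\Hs$, and let $P_\infty$ be the orthogonal projection onto the vectors fixed by every $P_t$. The return of $P$ to equilibrium is called hypocoercive when there are constants $C\geq1$ and $\gamma>0$ with
\[
\norm{P_tf-P_\infty f}\leq Ce^{-\gamma t}\norm{f-P_\infty f},\qquad f\in\Hs,\ t\geq0.
\]
Such bounds are often obtained from a modified norm or entropy, as in Villani \cite{V} and Dolbeault et al.~\cite{DMS}. Another method, used by Patie and Savov \cite{PS} for generalized Laguerre semigroups and by Cheridito et al.~\cite{CPSV} for non-local Jacobi semigroups, compares $P$ with a normal semigroup $\tP$ through a relation
\[
P_t\Lambda=\Lambda\tP_t .
\]
Patie and Vaidyanathan turned this method into a general theorem \cite[Theorem 2.1]{PV}, and the purpose of this note is to simplify its proof.

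Their argument transports the spectral resolution $\E$ of $\tP$ to a family $\F$ of possibly unbounded operators on $\Hs$. Under an assumption called properness, they show that $\F$ is multiplicative and has a functional calculus \cite[Lemma 4.3, Proposition 2.2]{PV}. They then deduce from the quantitative hypotheses that the idempotent $\F_{\{0\}}$ is bounded, prove that $P_t$ converges to it, and finally identify it with $P_\infty$ \cite[Lemmas 4.1, 4.2, Section 4.4]{PV}. We know of no other proof in this generality. The factorization argument in \cite[Section 4.5]{PV} and the interweaving relations of Miclo and Patie \cite{MP} both need a second operator, from $\Hs$ back to the reference space.

We start instead from the identity
\begin{equation}\label{eq:key}
P_\infty\Lambda=\Lambda\E_{\{0\}},
\end{equation}
which needs neither properness nor the quantitative hypotheses. It rests on the remark of Riesz and Sz.-Nagy \cite{RN} that a contraction and its adjoint have the same fixed vectors, and it is also an instance of the mean ergodic theorem. Our contribution is to observe that \eqref{eq:key} replaces all of the auxiliary results above. What remains is one inequality for a scalar integral, which we take from \cite{PV}.

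The rest of this section contains an example and the notation. The general theorems are stated in Section \ref{sec:main}, Ornstein--Uhlenbeck semigroups are treated in Section \ref{sec:app}, and the proofs are in Section \ref{sec:proofs}. The whole proof of the main theorem is Section \ref{sec:proof-main}.

\subsection{A motivating example}

Let $\Lambda$ be an invertible $2\times2$ matrix with columns $p_0,p_1$, let $\tP_t=\operatorname{diag}(1,e^{-t})$, and put $P_t=\Lambda\tP_t\Lambda^{-1}$. As $t\to\infty$, $P_t$ tends to the projection onto $\C p_0$ along $\C p_1$, which is in general oblique. If $P$ is contractive, however, then $\norm{p_0}\leq\norm{p_0+zp_1}$ for all $z\in\C$. Hence $p_0\perp p_1$, and the limit is $P_\infty$. No bound on $\Lambda^{-1}$ was used, which suggests that \eqref{eq:key} should survive when $\Lambda$ has no bounded inverse.

\subsection{Preliminaries}

Hilbert spaces are complex, semigroups are strongly continuous, and $\B(\K,\Hs)$ denotes the bounded operators from $\K$ to $\Hs$. Throughout, $P$ is a contraction semigroup on $\Hs$, and $\tP=(e^{-t\tA})_{t\geq0}$ is a contraction semigroup on $\K$ with $\tA$ normal. We write $\E$ for the spectral resolution of $\tA$, and $\Leb^\infty(\sigma(\tA))$ for the bounded Borel functions on its spectrum, with the supremum norm.

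We use the spectral theorem in the following form, see \cite[Chapters 12 and 13]{R}. For $u,v\in\K$, the map $\Omega\mapsto\inn{\E_\Omega u}{v}$ is a complex measure on $\sigma(\tA)$ of total variation at most $\norm u\norm v$, and
\begin{equation}\label{eq:spectral}
\inn{\E_\Omega\,\varphi(\tA)u}{v}=\int_\Omega\varphi(\gamma)\,d\inn{\E_\gamma u}{v},\qquad \varphi\in\Leb^\infty(\sigma(\tA)).
\end{equation}
The function $\varphi(\gamma)=e^{-\gamma t}$ corresponds to $\tP_t$.

\begin{definition}\label{def:gap}
The operator $\tA$ has \emph{spectral gap} $\gamma_1>0$ if $\sigma(\tA)\subseteq\{0\}\cup\{\Re\gamma\geq\gamma_1\}$.
\end{definition}

In that case \eqref{eq:spectral} gives
\begin{equation}\label{eq:gap}
\tP_t\E_{\{0\}}=\E_{\{0\}}\qquad\text{and}\qquad\norm{\tP_t-\E_{\{0\}}}\leq e^{-\gamma_1t}.
\end{equation}
In \cite{PV}, $\gamma_1$ is required to equal both the infimum of the positive real parts of the spectrum and the infimum of $\Re\inn{\tA u}{u}/\norm u^2$. The second requirement implies Definition \ref{def:gap}, even when it is imposed only for $u\perp\Ker\tA$. The first alone would not suffice for convergence to equilibrium, as $\tA=\operatorname{diag}(i,1)$ shows.

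\begin{definition}
For $\Lambda\in\B(\K,\Hs)$, the notation $P\inter{\Lambda}\tP$ means that $P_t\Lambda=\Lambda\tP_t$ for all $t\geq0$. A bounded injective operator with dense range is called a \emph{quasi-affinity}.
\end{definition}

\section{Main Results}\label{sec:main}

\subsection{The one-sided case}

Suppose $P\inter{\Lambda}\tP$. For $f\in\Ran\Lambda$, let $\Lambda^\dagger f$ be the preimage of $f$ of least norm. We shall use only that $\Lambda\Lambda^\dagger f=f$. Following \cite{PV}, set $\F_\Omega=\Lambda\E_\Omega\Lambda^\dagger$. For $f\in\Ran\Lambda$ and $g\in\Hs$,
\[
\mu_{f,g}(\Omega)=\inn{\F_\Omega f}{g}=\inn{\E_\Omega\Lambda^\dagger f}{\Lambda^*g}
\]
is one of the complex measures of the spectral theorem. As in \cite{PV}, integrals against $\F$ are understood weakly, that is, as integrals against the measures $\mu_{f,g}$.

\begin{theorem}\label{thm:main}
Suppose that $P\inter{\Lambda}\tP$, that $\Lambda$ has dense range, and that $\tA$ has spectral gap $\gamma_1$. Let $m\in\Leb^\infty(\sigma(\tA))$ and $T_m>0$ satisfy the following conditions.
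\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $\int|m|\,d|\mu_{f,g}|\leq\norm f\norm g$ for all $f\in\Ran\Lambda$ and $g\in\Hs$.
\item\label{b} For each $t>T_m$, the function $\gamma\mapsto e^{-\gamma t}/m(\gamma)$ belongs to $\Leb^\infty(\sigma(\tA))$.
\end{enumerate}
Fix $t>T_m$ and put $M_t(\gamma)=\dfrac{e^{-\gamma t}}{m(\gamma)}\mathbf 1_{\{\Re\gamma\geq\gamma_1\}}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{one} The operator $\int_{\sigma(\tA)}e^{-\gamma t}\,d\F_\gamma$ has a bounded extension to $\Hs$, namely $P_t$.
\item\label{two} For every $f\in\Hs$,
\begin{equation}\label{eq:main}
\norm{P_tf-P_\infty f}\leq\norm{M_t}_\infty\norm{f-P_\infty f}.
\end{equation}
When $|M_t|$ is largest at $\gamma_1$, the factor $\norm{M_t}_\infty$ equals $e^{-\gamma_1t}/|m(\gamma_1)|$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof-main}. The statement is \cite[Theorem 2.1]{PV} with one hypothesis removed. There $\Lambda$ must be \emph{proper}: besides having dense range, it must be such that every $\E_\Omega$ leaves $\overline{\Ran\Lambda^*}$ invariant.

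Properness does not follow from the other hypotheses. Let $Su(n)=u(n+1)$ on $\ell^2(\mathbb Z)$, define $S_+$ on $\ell^2(\mathbb N)$ by the same formula, and take $\tA=2I-S$ and $P_t=e^{-t(2I-S_+)}$. Let $\Lambda$ be the restriction to $\mathbb N$. Then $\Lambda^\dagger=\Lambda^*$ is an isometry, so Theorem \ref{thm:main} applies with $\gamma_1=1$ and $m=1$. But $S$ does not preserve $\Ran\Lambda^*=\ell^2(\mathbb N)$, so $\Lambda$ is not proper.

We also note that the rate $\gamma_1$ is obtained wherever the supremum of $|M_t|$ lies. Fix $s>T_m$. For $t\geq s$ we have $\norm{M_t}_\infty\leq e^{-\gamma_1(t-s)}\norm{M_s}_\infty$. Using contractivity for $t<s$, we see that $P$ is hypocoercive with $\gamma=\gamma_1$ and $C=e^{\gamma_1s}\max(1,\norm{M_s}_\infty)$.

\subsection{The two-sided case}

The next result is the usual way to check \ref{a}. We say that $\tA$ has \emph{simple spectrum} if, for some $v\in\K$, the vectors $(\tA^*)^k\tA^lv$, $k,l\geq0$, are all defined and span a dense subspace.

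\begin{theorem}\label{thm:two}
Suppose that $P\inter{\Lambda}\tP$, that $\Lambda$ has dense range, and that $\tA$ has spectral gap $\gamma_1$. Let $0\neq\tL\in\B(\Hs,\K)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\tL\Lambda=m(\tA)$ with $m\in\Leb^\infty(\sigma(\tA))$, then $m/(\norm\Lambda\norm{\tL})$ satisfies \ref{a}. If $m$ also satisfies \ref{b}, Theorem \ref{thm:main} therefore applies to this normalized function.
\item If $\tP\inter{\tL}P$ and $\tA$ has simple spectrum, then $\tL\Lambda=m(\tA)$ for some $m\in\Leb^\infty(\sigma(\tA))$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.2]{PV} and is proved in Section \ref{sec:proof-two}. The first part needs neither properness nor the second intertwining. The second part is, as in \cite{PV}, the classical description of the commutant of an operator with simple spectrum.

\section{Application to hypoelliptic Ornstein--Uhlenbeck semigroups}\label{sec:app}

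Let $B$ and $Q$ be real $d\times d$ matrices, with $Q$ positive semi-definite and
\[
\gamma_1=\min\{\Re\lambda;\ \lambda\in\sigma(B)\}>0.
\]
Assume that $\Ker Q$ contains no non-zero $B^*$-invariant subspace, and put $Q_t=\int_0^te^{-sB}Qe^{-sB^*}ds$ for $0\leq t\leq\infty$. Then $Q_\infty$ is invertible, because if $Q_\infty\xi=0$, the vectors $e^{-sB^*}\xi$ span a $B^*$-invariant subspace of $\Ker Q$. The Ornstein--Uhlenbeck semigroup associated to $(Q,B)$ is
\[
P_tf(x)=\mathbb E\,f(e^{-tB}x+Z_t),\qquad Z_t\sim\mathcal N(0,Q_t),
\]
acting on $\Leb^2(\rho_\infty)$, where $\rho_\infty=\mathcal N(0,Q_\infty)$. It is called non-degenerate when $Q$ is invertible. We write $\rho=\mathcal N(0,I)$.

\begin{theorem}\label{thm:OU}
Let $V$ be a real invertible matrix such that $N=VBV^{-1}$ is normal, and let $\kappa$ be the ratio of the largest to the smallest eigenvalue of $VQ_\infty V^*$. The Ornstein--Uhlenbeck semigroup $\tP$ associated to $(N+N^*,N)$ is non-degenerate and normal on $\Leb^2(\rho)$, and it is self-adjoint if $\sigma(B)\subset\R$. For every $s\geq\frac{1}{2\gamma_1}\log\kappa$ there are quasi-affinities $\Lambda,\tL$ of norm one such that
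\[
P\inter{\Lambda}\tP\inter{\tL}P\qquad\text{and}\qquad\tL\Lambda=\tP_s .
\]
Moreover, for all $f\in\Leb^2(\rho_\infty)$ and $t\geq0$,
\begin{equation}\label{eq:OU}
\Bigl\lVert P_tf-\int f\,d\rho_\infty\Bigr\rVert_{\Leb^2(\rho_\infty)}\leq\sqrt\kappa\,e^{-\gamma_1t}\Bigl\lVert f-\int f\,d\rho_\infty\Bigr\rVert_{\Leb^2(\rho_\infty)}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:proof-OU}. Taking $N$ diagonal and $s=\gamma_1^{-1}\log\kappa$ recovers \cite[Theorem 3.1]{PV}, where the constant in \eqref{eq:OU} is $\kappa$. By the real Jordan form, a suitable $V$ exists whenever $B$ is diagonalizable over $\C$. This gives the extension to complex eigenvalues anticipated in \cite{PV}, with a normal reference semigroup.

The method is second quantization, see Nelson \cite{N}, which Chojnowska-Michalik and Goldys \cite{CG} applied to non-symmetric Ornstein--Uhlenbeck semigroups. We do not claim \eqref{eq:OU} as new: it follows from their representation, and also from the exact formula for $\norm{P_t-P_\infty}$ of Arnold et al.~\cite{ASS}. A one-sided intertwining with a normal semigroup, for diagonalizable $B$, is due to Sarkar \cite{S}. Here we second quantize both intertwining operators as well, so that the Fourier computations of \cite[Section 4.6]{PV} become three matrix identities. We do not revisit the other application in \cite{PV}, to Jacobi semigroups, whose intertwinings are constructed in \cite{CPSV}.

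\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

For $f\in\Ran\Lambda$ and $g\in\Hs$, the intertwining and \eqref{eq:spectral} give
\begin{equation}\label{eq:rep}
\inn{P_tf}{g}=\inn{\tP_t\Lambda^\dagger f}{\Lambda^*g}=\int e^{-\gamma t}\,d\mu_{f,g}(\gamma),
\end{equation}
which is \ref{one}.

Next we prove \eqref{eq:key}. If $P_sh=h$, then $\norm{P_s^*h-h}^2\leq2\norm h^2-2\Re\inn{h}{P_sh}=0$. Thus $P_s^*P_\infty=P_\infty$, that is, $P_\infty P_s=P_\infty$. Hence $P_\infty\Lambda=P_\infty\Lambda\tP_s$ for all $s\geq0$. Letting $s\to\infty$ and using \eqref{eq:gap}, we get
\[
P_\infty\Lambda=P_\infty\Lambda\E_{\{0\}}=\Lambda\E_{\{0\}},
\]
where the last equality holds because $P_s\Lambda\E_{\{0\}}=\Lambda\tP_s\E_{\{0\}}=\Lambda\E_{\{0\}}$ for all $s$.

Now let $f\in\Ran\Lambda$, $g\in\Hs$ and $f_0=f-P_\infty f$. By \eqref{eq:key}, $f_0\in\Ran\Lambda$ and $\F_{\{0\}}f_0=P_\infty f_0=0$. So $\mu_{f_0,g}$ has no atom at $0$ and is carried by $\{\Re\gamma\geq\gamma_1\}$, where $e^{-\gamma t}=M_t(\gamma)m(\gamma)$. By \eqref{eq:rep} and \ref{a},
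\[
|\inn{P_tf-P_\infty f}{g}|=|\inn{P_tf_0}{g}|=\Bigl|\int M_t\,m\,d\mu_{f_0,g}\Bigr|\leq\norm{M_t}_\infty\norm{f_0}\norm g .
\]
The supremum over unit vectors $g$ gives \eqref{eq:main} on $\Ran\Lambda$, and hence on $\Hs$ by density. The last assertion of \ref{two} is the value of $|M_t(\gamma_1)|$. \qed

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:proof-two}

(1) For $f\in\Ran\Lambda$ we have $m(\tA)\Lambda^\dagger f=\tL f$. By \eqref{eq:spectral}, $m\,d\mu_{f,g}$ is therefore the measure $\Omega\mapsto\inn{\E_\Omega\tL f}{\Lambda^*g}$. Taking total variations,
\[
\int|m|\,d|\mu_{f,g}|\leq\norm{\tL f}\norm{\Lambda^*g}\leq\norm{\Lambda}\norm{\tL}\norm f\norm g .
\]

(2) By the two intertwinings, $K=\tL\Lambda$ commutes with every $\tP_t$, hence with $(I+\tA)^{-1}=\int_0^\infty e^{-t}\tP_t\,dt$. Fuglede's theorem \cite{F} states that a bounded operator commuting with a normal operator commutes with its spectral projections. The spectral projections of $(I+\tA)^{-1}$ are those of $\tA$, so $K$ commutes with every $\E_\Omega$.

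Let $v$ be as in the definition of simple spectrum, and put $\nu(\Omega)=\norm{\E_\Omega v}^2$. The isometry $\varphi\mapsto\varphi(\tA)v$ from $\Leb^2(\nu)$ to $\K$ is onto, since its range contains every $(\tA^*)^k\tA^lv$. Hence $Kv=m(\tA)v$ for some $m\in\Leb^2(\nu)$, and $K\E_\Omega v=(\mathbf 1_\Omega m)(\tA)v$. Taking norms gives $\int_\Omega|m|^2d\nu\leq\norm K^2\nu(\Omega)$ for every $\Omega$, so $m$ may be chosen bounded. The bounded operators $K$ and $m(\tA)$ agree on the vectors $\E_\Omega v$, whose span is dense, and so they are equal. \qed

\subsection{Proof of Theorem \ref{thm:OU}}\label{sec:proof-OU}

For a real $d\times d$ matrix $C$ with operator norm $\norm C\leq1$, define
\[
\Gamma_Cf(x)=\int f\bigl(Cx+(I-CC^*)^{1/2}y\bigr)\,\rho(dy).
\]
In particular $\Gamma_0f=\int f\,d\rho$. The following facts are classical \cite{N,CG}, and we include their proof.

\begin{lemma}\label{lem:Mehler}
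Each $\Gamma_C$ has norm one on $\Leb^2(\rho)$, and
\[
\Gamma_C\Gamma_D=\Gamma_{DC},\qquad\Gamma_C^*=\Gamma_{C^*},\qquad\norm{\Gamma_C-\Gamma_0}\leq\norm C .
\]
If $C$ is invertible, then $\Gamma_C$ is a quasi-affinity.
\end{lemma}

\begin{proof}
If $X,Y$ are independent with law $\rho$, then $CX+(I-CC^*)^{1/2}Y$ has law $\rho$. Jensen's inequality gives $\norm{\Gamma_C}\leq1$, and constants are fixed. The functions $e_\xi(x)=\exp(i\inn{\xi}{x}+|\xi|^2/2)$, $\xi\in\R^d$, span a dense subspace of $\Leb^2(\rho)$, by injectivity of the Fourier transform. The Gaussian characteristic function gives
\[
\Gamma_Ce_\xi=e_{C^*\xi}\qquad\text{and}\qquad\inn{e_\xi}{e_\eta}_{\Leb^2(\rho)}=e^{\inn{\xi}{\eta}},
\]
and the product and adjoint rules follow. If $C$ is invertible, the ranges of $\Gamma_C$ and $\Gamma_C^*$ contain every $e_\xi$, so $\Gamma_C$ is a quasi-affinity.

For the inequality we may assume $c=\norm C>0$. In the orthogonal basis of Hermite polynomials, $e_\xi=\sum_\alpha(i\xi)^\alpha H_\alpha/\alpha!$. The contraction $H_\alpha\mapsto c^{|\alpha|}H_\alpha$ thus sends $e_\xi$ to $e_{c\xi}$, so it equals $\Gamma_{cI}$. Hence $\norm{\Gamma_{cI}-\Gamma_0}=c$, and we conclude from $\Gamma_C-\Gamma_0=\Gamma_{C/c}(\Gamma_{cI}-\Gamma_0)$.
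\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OU}]
Put $C_t=Q_\infty^{-1/2}e^{-tB}Q_\infty^{1/2}$. Since $Q_t=Q_\infty-e^{-tB}Q_\infty e^{-tB^*}$, the covariance of $Q_\infty^{-1/2}Z_t$ is $I-C_tC_t^*$. So $\norm{C_t}\leq1$, and the unitary map $f\mapsto f(Q_\infty^{1/2}\,\cdot)$ from $\Leb^2(\rho_\infty)$ to $\Leb^2(\rho)$ identifies $P_t$ with $\Gamma_{C_t}$. We work with this identification.

As $N$ is normal with the same eigenvalues as $B$, we have $N+N^*\geq2\gamma_1I$ and $\norm{e^{-tN}}=e^{-\gamma_1t}$. In particular $\tP$ is non-degenerate. From
\[
\int_0^te^{-rN}(N+N^*)e^{-rN^*}dr=I-e^{-tN}e^{-tN^*}
\]
we get $\tP_t=\Gamma_{e^{-tN}}$, which is normal by Lemma \ref{lem:Mehler}. If $\sigma(B)\subset\R$, then $N$ is symmetric and $\tP_t$ is self-adjoint.

Now set
\[
W=\frac{VQ_\infty^{1/2}}{\norm{VQ_\infty^{1/2}}}\qquad\text{and}\qquad\tW=W^{-1}e^{-sN}.
\]
Then $\norm W=1$, $\norm{W^{-1}}=\sqrt\kappa$ and $\norm{\tW}\leq\sqrt\kappa\,e^{-\gamma_1s}\leq1$. Both matrices are invertible, and
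\[
WC_t=e^{-tN}W,\qquad\tW e^{-tN}=C_t\tW,\qquad W\tW=e^{-sN}.
\]
By Lemma \ref{lem:Mehler}, $\Lambda=\Gamma_W$ and $\tL=\Gamma_{\tW}$ are quasi-affinities of norm one, and the three identities become
\[
P_t\Lambda=\Lambda\tP_t,\qquad\tP_t\tL=\tL P_t,\qquad\tL\Lambda=\tP_s .
\]
Finally, $\norm{P_t-\Gamma_0}\leq\norm{C_t}=\norm{W^{-1}e^{-tN}W}\leq\sqrt\kappa\,e^{-\gamma_1t}$. Applying $P_t-\Gamma_0$ to $f-\Gamma_0f$ gives \eqref{eq:OU}.
\end{proof}

\end{document}
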